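\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Spec}{Spec}

\title{Complex cobordism and the geography of projective manifolds of negative bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
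We study which systems of Chern numbers are realized by connected projective manifolds with globally generated cotangent bundle. In every dimension, we show that the closed cone swept out by these systems has a dense open subcone in which all sufficiently deep points of the cobordism lattice are realized. The realizing manifolds have negative holomorphic bisectional curvature. The subcone comes arbitrarily close to the Miyaoka--Yau boundary and contains the class of a product of curves. In particular, negative bisectional curvature puts no restriction on Pontryagin numbers.
\end{abstract}

\section{Introduction}

We work over $\C$, and by a \emph{manifold} we mean a connected smooth projective variety. Fix $n\geq 2$ and write $\Omega_n=MU_{2n}$ for the complex cobordism group. It is a lattice whose rank is the number $p(n)$ of partitions of $n$, and its elements are determined by their Chern numbers, see \cite{St}. Hirzebruch \cite{Hi1} asked which classes contain a connected variety. For varieties of general type, this question is known as the \emph{geography problem}.

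For surfaces, Persson \cite{Pe} and Chen \cite{Che} realized all lattice points in large sectors of the $(c_1^2,c_2)$-plane, and Sommese \cite{So} determined the limits of the ratio $c_1^2/c_2$. Hunt \cite{Hu} raised the problem in higher dimension, where the results known to us concern ratios or only some of the Chern numbers. Chang \cite{Cha} realized all rational Chern ratios in a plane region by complete intersection threefolds (see also \cite{SXZ}), and Du and Sun \cite{DS} proved that the ratios are bounded when the canonical bundle is ample. For surfaces with ample cotangent bundle, Conduch\'e and Palmieri \cite{CP} proved that the ratios are dense in $[1,2]$. A ratio determines a class only up to a multiple, so such results leave open whether the realized classes fill any open cone, or whether they obey congruences beyond those defining $\Omega_n$.

We answer this question for manifolds with globally generated cotangent bundle, in every dimension and near every direction that they occupy.

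\medskip

Fix an elliptic curve $E$, and set $q=4n+1$ and $A=E^q$. Call an $n$-dimensional manifold $X$ \emph{negative} if it has a holomorphic immersion into $A$ whose second fundamental form satisfies $\II(u,w)\neq0$ for all nonzero tangent vectors $u,w$ at a point. By the Gauss equation, a flat metric on $A$ then induces a K\"ahler metric of negative holomorphic bisectional curvature on $X$. The cotangent bundle of $X$ is ample and globally generated, and so $K_X$ is ample.

Put $V_n=\Omega_n\otimes\R$. We compare two cones in $V_n$, neither of which is assumed to be convex.
\begin{itemize}
\item $\cG_n$ is the closure of the union of the rays $\R_{\geq0}[X]$, where $X$ runs over the $n$-dimensional manifolds with globally generated cotangent bundle.
\item $\cF_n$ is the union of the open cones $U\subset V_n\setminus\{0\}$ such that all but finitely many elements of $U\cap\Omega_n$ are classes of negative manifolds.
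\end{itemize}
The main result of section 2 is the following.

\begin{theorem}[Theorem \ref{thm:dense}]\label{thm:A}
The open cone $\cF_n$ is a dense subset of $\cG_n$.
\end{theorem}

Applied to ball quotients, this gives open cones arbitrarily close to the Miyaoka--Yau boundary in which almost every class is realized (Corollary \ref{cor:ball}). The proof uses complete intersections with prescribed base points. The use of local singularities to adjust invariants goes back to Persson. What we need here is a finite list of local modifications, independent of the ambient variety, whose effects generate $\Omega_n$ over $\Z$. Spreading the complete intersection over $A$ then makes it negative.

In section 3 we find an explicit point of $\cF_n$. Let $\theta\in\Omega_n$ be the class of the $n$-th power of a curve of genus two.

\begin{theorem}\label{thm:B}
We have $\theta\in\cF_n$.
\end{theorem}

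Section 4 contains examples and consequences. For instance, every closed oriented smooth manifold of dimension $4k>0$ has the Pontryagin numbers of a negative manifold (Corollary \ref{cor:pont}).

These theorems do not solve the whole geography problem. We do not describe $\cG_n$ by inequalities, we do not prove that $\cF_n$ is its entire interior, and we give no bounds for the finite sets of exceptions.

\section{Filling cones of cobordism classes}

\subsection{Notation}

Line bundles are written additively and identified with their first Chern classes in formulas. Pull-backs are usually omitted. For a vector bundle $T$, let $s_k(T)$ be the $k$-th power sum of its Chern roots. With variables $t_k$ of weight $k$, set
$$\varphi(T)=\exp\Big(\sum_{k\geq1}t_ks_k(T)\Big),\qquad f(x)=x\exp\Big(-\sum_{k\geq1}t_kx^k\Big).$$
The map $[X]\mapsto\int_X\varphi(T_X)$ identifies $V_n$ with the space of polynomials of weight $n$ in the $t_k$. For example $\theta=(-2t_1)^n$.

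Let $L_1,\dots,L_m$ be line bundles on a manifold $Y$ of dimension $n+m$. The zero set of a transverse $C^\infty$ section of their direct sum has the class
\begin{equation}\label{eq:ci}
\int_Y\varphi(T_Y)\,f(L_1)\cdots f(L_m)\in\Omega_n.
\end{equation}
In particular, this is the class of any smooth complete intersection of divisors in the $|L_j|$.

A line bundle is \emph{immersive} if it is the pull-back of $\cO(1)$ by an unramified morphism to a projective space. It is \emph{separating} if this morphism can also be taken birational onto its image. Immersive bundles are ample and globally generated, and very ample bundles are separating.

We shall use a standard fact on semigroups (compare \cite{Kh}).

\begin{lemma}\label{lem:semigroup}
Let $v_1,\dots,v_m\in\Omega_n$ span $V_n$. Let $\Lambda$ be the group and $C$ the convex cone that they generate, and let $v_0\in\Omega_n$. Every nonzero interior point $z$ of $C$ lies in an open cone $U$ such that all but finitely many elements of $U\cap(v_0+\Lambda)$ belong to $v_0+\sum\N v_j$.
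\end{lemma}

\begin{proof}
An element of $C\cap\Lambda$ is the sum of an element of $\sum\N v_j$ and an element of the finite set $\Lambda\cap\sum[0,1]v_j$. Hence $c\sum v_j+(C\cap\Lambda)\subset\sum\N v_j$ for some integer $c$. Let $U$ be the cone over a ball around $z$ whose closure avoids $0$ and the boundary of $C$. For $y\in U$ of large norm, we have $y-v_0-c\sum v_j\in C$.
\end{proof}

\subsection{Negative complete intersections}

Complete intersections are a classical source of ample cotangent bundles, by work of Bogomolov and Debarre \cite{De}. Mohsen \cite{Mo} used them to obtain negative bisectional curvature. For us a dimension count is enough.

\begin{lemma}\label{lem:negative}
Let $W$ be a manifold of dimension $n+1$. Let $L_0,\dots,L_q$ be line bundles on $W\times A$, each of which is a sum of three immersive bundles. Then the intersection $X$ of general divisors in $|L_0|,\dots,|L_q|$ is a negative manifold.
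\end{lemma}

\begin{proof}
By the theorems of Bertini and Lefschetz, $X$ is smooth and connected of dimension $n$. Sections of an immersive bundle generate $1$-jets at every point. Hence those of $L_j$ generate $3$-jets.

Consider the closed embeddings into $W\times A$ of the schemes
$$\Spec\C[\varepsilon]/(\varepsilon^2),\qquad\Spec\C[\varepsilon]/(\varepsilon^3),\qquad\Spec\C[\varepsilon,\eta]/(\varepsilon^2,\eta^2)$$
whose component in $A$ has, in flat coordinates, the form $x$, $x+\varepsilon u$ and $x+\varepsilon u+\eta w$ respectively. These schemes have length $l=2,3,4$. In each case the embeddings form a family of dimension at most $l(n+1)+(l-1)q$. Containing a given one imposes $l(q+1)$ independent conditions on the equations of $X$. Since $q>ln$, a general $X$ contains none of them.

The case $l=2$ says that $X\to A$ is an immersion. Suppose that $\II(u,w)=0$ at $x$, with $u,w\neq0$. Write the germ of $X$ in $A$ as a graph over its tangent space, so that $\II$ is the Hessian of the graphing function. If $u,w$ are independent, then $x+\varepsilon u+\eta w$ lies in this germ modulo $(\varepsilon^2,\eta^2)$. If they are dependent, then $x+\varepsilon u$ lies in it modulo $\varepsilon^3$. Both possibilities have been excluded.
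\end{proof}

We now fix line bundles on $A$. Let $a_j$ be the pull-back of a point from the $j$-th factor, and let $a=\sum a_j$. Set
$$g_j=a_j+9a\quad(1\leq j\leq q),\qquad D_0=g_1\cdots g_q,\qquad g_0=a_1+D_0a.$$
Each $g_j$ is a sum of three very ample bundles. For $0\leq i\leq q$, write $D_i=\prod_{j\neq i}g_j>0$.

\begin{lemma}\label{lem:coprime}
The integers $D_0$ and $D_1$ are coprime.
\end{lemma}

\begin{proof}
Put $\pi_q=\sum_{k=0}^q9^kq!/(q-k)!$. Expanding the products gives $D_0=\pi_q$ and $D_1\equiv a_1g_2\cdots g_q=\pi_{q-1}$ modulo $D_0$. Finally $\pi_q=1+9q\,\pi_{q-1}$.
\end{proof}

Define
$$F(x)=\int_A\prod_{j=0}^qf(x+g_j)=\sum_{j\geq0}F_j\,x^{j+1}.$$
The coefficient $F_j$ has weight $j$, and $F_0=\sum D_i>0$. For a line bundle $L$ on a manifold $W$ of dimension $n+1$, set
$$\Gamma(W,L)=\int_W\varphi(T_W)F(L)\in\Omega_n.$$
This is the class \eqref{eq:ci} of the bundles $L+g_0,\dots,L+g_q$ on $W\times A$.

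\subsection{Local models}

A \emph{local model} is a projective birational morphism $\sigma:U\to\A^{n+1}$, with $U$ smooth, which is an isomorphism outside the origin. A divisor on $U$ is \emph{exceptional} if it is supported in $\sigma^{-1}(0)$. Every line bundle on $U$ comes from an exceptional divisor, so there are $\sigma$-ample exceptional divisors.

\begin{lemma}\label{lem:exceptional}
The group $\Omega_n$ is generated by the classes of smooth exceptional prime divisors of local models.
\end{lemma}

\begin{proof}
The ring $MU_*$ is generated by the Milnor hypersurfaces
$$\{x_0y_0+\dots+x_iy_i=0\}\subset\p^i\times\p^j,\qquad0\leq i\leq j,\quad i+j\geq2,$$
see \cite[Chapter VII]{St}. In such a hypersurface, the complement of the ample divisor $x_0y_j=0$ is an affine space. The same holds for their products. It is therefore enough to realize as an exceptional divisor any manifold $V$ having an ample bundle $M$ with a section $z_0$ such that $\{z_0\neq0\}\simeq\A^n$.

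Let $R=\bigoplus_kH^0(V,kM)$. After replacing $M$ and $z_0$ by powers, we may assume that $R$ is generated by $R_1$ and that the coordinates on $\A^n$ are $z_i/z_0$, where $z_1,\dots,z_n\in R_1$ vanish on $\{z_0=0\}$. The subring $S=\C[z_0,\dots,z_n]$ is a polynomial ring, and $S[1/z_0]=R[1/z_0]$.

Write a basis of $R_1$ as $r_i/z_0^b$, with $r_i\in S$ and $b\geq1$. Let $\m\subset S$ be the ideal of the origin. Each $z_i$ lies in the radical of $z_0R$, so $\m^N\subset z_0^bR$ for large $N$. The ideal
$$I=(z_0^b,r_1,r_2,\dots)+\m^N$$
is $\m$-primary and satisfies $S[I/z_0^b]=R$. Thus the cone $\Spec R$ is an open subset of the blow-up of $\A^{n+1}$ along $I$, and its vertex lies over the origin. Blowing up the vertex makes this open subset smooth and creates the divisor $V$. Now resolve the remaining singularities by a projective morphism which is an isomorphism over the smooth locus.
\end{proof}

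Let $B=(B_0,\dots,B_q)$ be a tuple of exceptional divisors on a local model. Set
$$\delta(\sigma,B)=\int_U\varphi(T_U)\int_A\prod_{j=0}^qf(B_j+g_j).$$
This makes sense, because the inner integral is a series in the compactly supported classes $B_j$ without constant term.

A local model can be \emph{inserted} at a point $p$ of an $(n+1)$-dimensional manifold $W$. Choose an \'etale map from a neighbourhood of $p$ to $\A^{n+1}$ for which $p$ is the only preimage of the origin, pull back $\sigma$, and glue to $W\setminus\{p\}$. The result is again a projective manifold.

\begin{lemma}\label{lem:additive}
Let $W'$ be obtained from $W$ by inserting pairs $(\sigma^i,B^i)$ at finitely many distinct points. Put $B_j=\sum_iB_j^i$, and let $L$ be a line bundle on $W$. The class \eqref{eq:ci} of the bundles $L+B_j+g_j$ on $W'\times A$ is
$$\Gamma(W,L)+\sum_i\delta(\sigma^i,B^i).$$
In particular $\delta(\sigma,B)\in\Omega_n$.
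\end{lemma}

\begin{proof}
We have $L\cdot B^i_j=0$, and divisors over different points are disjoint. Therefore
$$\int_A\prod_jf(L+B_j+g_j)=F(L)+\sum_i\int_A\prod_jf(B^i_j+g_j).$$
The series $F(L)$ is divisible by $L$, and $L$ is represented by a divisor avoiding the chosen points. Hence $\int_{W'}\varphi(T_{W'})F(L)=\Gamma(W,L)$.
\end{proof}

Call $(\sigma,B)$ \emph{admissible} if each $B_j$ is a sum of three $\sigma$-very ample exceptional divisors.

\begin{lemma}\label{lem:generate}
The classes $\delta(\sigma,B)$ of admissible pairs generate $\Omega_n$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group that they generate, and let $(\sigma,B)$ be any pair. Add $k$ times a fixed $\sigma$-ample exceptional divisor to every $B_j$. The resulting pair is admissible for large $k$, and its class is a polynomial in $k$ of degree at most $n+1$. The value of such a polynomial at $0$ is an integer combination of its values at any $n+2$ consecutive integers. Hence $\delta(\sigma,B)\in\Lambda$.

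Let $V$ be a smooth exceptional prime divisor. Taking $B_i=V$ and $B_j=0$ for $j\neq i$ gives
$$\delta(\sigma,B)=D_i\int_U\varphi(T_U)f(V)=D_i[V].$$
Thus $[V]\in\Lambda$ by Lemma \ref{lem:coprime}, and Lemma \ref{lem:exceptional} concludes the proof.
\end{proof}

Fix admissible pairs whose classes $\delta_1,\dots,\delta_\nu$ generate $\Omega_n$.

\begin{proposition}\label{prop:insert}
There is an integer $e>0$, depending only on $n$, with the following property. Let $W$ be a manifold of dimension $n+1$ with a separating bundle $H$ and a nonconstant morphism $\pi:W\to E$. Let $h$ be the pull-back of a point of $E$. For all integers $k_1,\dots,k_\nu\geq0$ and $d\geq e(1+\sum k_i)$, the class
$$\Gamma(W,eH+dh)+k_1\delta_1+\dots+k_\nu\delta_\nu$$
contains a negative manifold.
\end{proposition}

\begin{proof}
If $B$ is a $\sigma$-very ample exceptional divisor, then $\fb=\sigma_*\cO_U(B)$ is an ideal of finite colength. It generates $\cO_U(B)$, and $U$ embeds in $\p(\fb)$. Our fixed admissible pairs involve finitely many such ideals. Choose $r\geq1$ such that they all contain $\m^r$, and set $e=3r+6$.

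Since $H$ is separating, $\m_p(H)$ is globally generated for all $p$ in a dense open subset of $W$. Choose $k=\sum k_i$ points $p_1,\dots,p_k$ of this subset in distinct fibres of $\pi$. Insert the $i$-th admissible pair at $k_i$ of them, for each $i$. This gives a manifold $W'$ with divisors $B_0,\dots,B_q$.

Let $B'$ be a divisor on $W'$ which, over each $p_i$, is one of the very ample divisors above. Let $\fb_i\supset\m_{p_i}^r$ be the corresponding ideals, and put $I=\prod\fb_i$. We claim that $I(rH+d'h)$ is globally generated for $d'\geq rk+2$.

This is clear for $k=0$. Otherwise, note that $\m_{p_i}^r(rH)$ is globally generated and that $H^0(W,rH)$ surjects onto $\cO/\m_{p_i}^r$. Hence $\fb_i(rH)$ is globally generated. Multiply its sections by the sections of $d'h$ which come from $E$ and vanish to order at least $r$ at $\pi(p_{i'})$ for all $i'\neq i$. A line bundle of degree at least $2$ on $E$ has no base points, so these products generate $I(rH+d'h)$ outside the fibres through the $p_{i'}$. As $i$ varies, these open sets cover $W$. This proves the claim.

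It follows that $rH+d'h+B'$ defines a morphism on $W'$ which, together with $W'\to W$, is a closed embedding. So $(r+2)H+d'h+B'$ is immersive. Since $d\geq3(rk+2)$, each bundle $eH+dh+B_j+g_j$ is a sum of three immersive bundles on $W'\times A$. Apply Lemmas \ref{lem:negative} and \ref{lem:additive}.
\end{proof}

\subsection{Density}

The following statement contains Theorem \ref{thm:A}. Condition (b) gives a test for membership in $\cG_n$ which does not involve holomorphic $1$-forms.

\begin{theorem}\label{thm:dense}
For $z\in V_n$, the following are equivalent.
\begin{itemize}
\item[(a)] $z\in\cG_n$.
\item[(b)] There are $n$-dimensional manifolds $X_i$ with separating bundles $H_i$, and real numbers $\lambda_i>0$, such that $\lambda_i[X_i]\to z$ and $\lambda_i\int_{X_i}\gamma H_i^j\to0$ for every $j\geq1$ and every Chern monomial $\gamma$ of degree $n-j$.
\item[(c)] $z$ lies in the closure of $\cF_n$.
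\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). The points satisfying (b) form a closed cone. We may thus assume that $z=[X]$, where $X$ has globally generated cotangent bundle. The Albanese map $\alpha:X\to J$ is unramified. So is the map from $X$ to the normalization $\bar X$ of $\alpha(X)$. An unramified dominant morphism from an integral scheme to a normal one is \'etale \cite[I, 9.5]{SGA}. Hence $\bar X$ is smooth, it is unramified over $J$, and $[X]$ is a positive multiple of $[\bar X]$. Replacing $X$ by $\bar X$, we may assume that $\alpha$ is birational onto its image.

Let $X_N$ be a connected component of the fibre product of $\alpha$ with multiplication by $N$ on $J$. It is \'etale over $X$, say of degree $d_N$, so $[X_N]=d_N[X]$. The other projection $X_N\to J$ is unramified and birational onto its image. A fixed very ample bundle $H$ on $J$ therefore pulls back to a separating bundle $H_N$. Since $[N]^*H$ is numerically equivalent to $N^2H$, we get
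$$\frac1{d_N}\int_{X_N}\gamma H_N^j=N^{-2j}\int_X\gamma\,\alpha^*H^j\longrightarrow0.$$

(b) $\Rightarrow$ (c). Let $H$ be a separating bundle on an $n$-dimensional manifold $X$. On $W=X\times E$, the bundle $H+3h$ is separating. Since $h^2=0$, we have
$$\Gamma(W,eH+dh)=d\,v,\qquad\text{where }v=\int_X\varphi(T_X)F'(eH)\in\Omega_n.$$
By Proposition \ref{prop:insert}, the class $dv+\sum k_i\delta_i$ contains a negative manifold whenever $d\geq e(4+\sum k_i)$. This applies to every element of
$$4ev+\N v+\sum_i\N(\delta_i+ev).$$
The vectors $v$ and $\delta_i+ev$ generate $\Omega_n$. By Lemma \ref{lem:semigroup}, the nonzero interior points of their convex cone lie in $\cF_n$. In particular $v$ lies in the closure of $\cF_n$.

Now $v-F_0[X]$ is a universal linear combination of the numbers $\int_X\gamma H^j$ with $j\geq1$. For the sequence in (b), the corresponding vectors $v_i$ thus satisfy $\lambda_iv_i\to F_0z$.

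(c) $\Rightarrow$ (a). Every point of $\cF_n$ is a limit of positive multiples of classes of negative manifolds, and these have globally generated cotangent bundle.
\end{proof}

\section{A neighbourhood of the product of curves}

To prove Theorem \ref{thm:B}, we have to move away from $\theta$ in every direction. We use complete intersections in products, as Conduch\'e and Palmieri \cite{CP} did for surfaces, with factors whose numbers $s_k$ have both signs.

\subsection{Linear families}

Say that a linear map $\R^m\to V_n$ \emph{covers} $z\neq0$ if it is surjective and $z$ is the image of a vector with positive entries. This is an open condition on the map. It is unchanged if the map or $z$ is multiplied by a positive number.

\begin{lemma}\label{lem:linear}
Let $H_1,\dots,H_m$ be very ample bundles on a manifold $Y$ of dimension $n+m-1$. If the linear map
$$\Phi(d)=\int_{Y\times E}\varphi(T_Y)\,F(eH_m+d_mh)\prod_{j<m}f(eH_j+d_jh)$$
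covers $z$, then $z\in\cF_n$.
\end{lemma}

\begin{proof}
Let $d_j\geq3$ be integers. Let $W\subset Y\times E$ be a general complete intersection of the bundles $eH_j+d_jh$ with $j<m$. It is a manifold of dimension $n+1$ which surjects onto $E$. The bundle $H_m+3h$ is very ample on it, and $\Gamma(W,eH_m+d_mh)=\Phi(d)$.

The subgroup $\Phi(\Z^m)$ has finite index in $\Omega_n$. Each coset therefore has a representative $\delta=\sum k_i\delta_i$ with $k_i\geq0$. By Proposition \ref{prop:insert}, there is an integer $c$ such that $\Phi(d)+\delta$ contains a negative manifold whenever all $d_j\geq c$. Apply Lemma \ref{lem:semigroup} with $v_0=\Phi(c,\dots,c)+\delta$ to each of the finitely many cosets, and intersect the resulting cones.
\end{proof}

\subsection{Blocks}

\begin{definition}
A \emph{block} of dimension $k$ is a sequence $(Z_N,H_N)$ of $k$-dimensional manifolds with very ample bundles, indexed by the large even integers $N$, such that the limit
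$$P(x)=\lim_{N\to\infty}\frac1{H_N^k}\int_{Z_N}\varphi(T_{Z_N})\Big(H_N+\frac xN\Big)^k$$
exists coefficientwise. Let $\kappa_j$ be the coefficient of $t_jx^j$ in $P$. The block is of \emph{positive type} if $\kappa_k>0$ and of \emph{negative type} if $\kappa_k<0$.
\end{definition}

The polynomial $P$ has constant term $1$, and its coefficient of $x^j$ has weight $j$. We have $\kappa_j=0$ for $j>k$, and $\kappa_k$ is the limit of $\int s_k(T_{Z_N})/(N^kH_N^k)$.

The second construction in the next proof is a variant of Hirzebruch's covers branched along arrangements of elliptic curves \cite{Hi2}.

\begin{lemma}\label{lem:blocks}
There are blocks of negative type in every dimension $k\geq1$, and blocks of positive type in every dimension $k\geq2$.
\end{lemma}

\begin{proof}
A smooth hypersurface of degree $N$ in $\p^{k+1}$ has $s_j(T)=(k+2-N^j)H^j$. These hypersurfaces form a block with $\kappa_k=-1$.

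Now let $k\geq2$. Choose a cyclic subgroup $G_0\subset E$ of order $N$ and a $2$-torsion point $\tau\notin G_0$. Then $G=G_0\cup(G_0+\tau)$ is a group of order $2N$. As $N$ is even, there is a function $\psi$ on $E$ with simple zeros on $G_0$, simple poles on $G_0+\tau$, and no other zeros or poles. Let $C\subset E\times\p^1$ be the smooth curve $y^N=\psi(x)$. The map $C\to E$ has degree $N$. It is totally ramified over $G$ and \'etale elsewhere. Its reduced ramification locus $\Sigma$ is cut out by a section of $\cO_{\p^1}(2)$.

Consider the hypersurface $x_0+\dots+x_k=0$ in $C^{k+1}$. It is the cover of $E^k$ obtained by extracting $N$-th roots of the $k+1$ functions $\psi(x_i)$. Since $k\geq2$, each of these functions has a simple zero along a prime divisor at which the others are units. So the hypersurface is irreducible. It is smooth except at its $(2N)^k$ points in $\Sigma^{k+1}$, where it has the local analytic equation $z_0^N+\dots+z_k^N=0$. Blow up $\Sigma^{k+1}$ in $C^{k+1}$, and call the exceptional divisor $\Delta$. The strict transform $Z_N$ of the hypersurface is smooth.

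Let $b_i$ and $b$ be the pull-backs of a point of $E$ by $x_i$ and by $x_0+\dots+x_k$. The ideal of $\Sigma^{k+1}$ becomes globally generated after twisting by $\cO_{\p^1}(2)$ on each factor. Moreover $\cO_E(3)\boxtimes\cO_{\p^1}(1)$ is very ample on $C$, and $\cO_{\p^1}(1)$ has degree $N$ on $C$. Hence $Z_N$ has a very ample bundle $H_N$ of numerical class $6\sum b_i-\Delta$.

On $Z_N$, every monomial of degree $k$ in $b_i$, $b$ and $\Delta$ integrates to $N^{k+1}$ times a constant independent of $N$. Indeed, the monomials without $\Delta$ come from $E^k$, the mixed ones vanish, and $(-\Delta)^k$ integrates to $-N(2N)^k$. In particular $H_N^k=cN^{k+1}$ for a constant $c>0$.

The formula for the blow-up of a point and the adjunction formula give
$$s_j(T_{Z_N})=\sum_i\big(-2(N-1)b_i\big)^j+\big(k+1+(-1)^j\big)(-\Delta)^j-(b-N\Delta)^j.$$
This expression has degree at most $j$ in $N$, so the sequence is a block. Since $b_i^k=b^k=0$, we obtain
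$$\int_{Z_N}s_k(T_{Z_N})=2^kN^{k+1}\big(N^k-k-1-(-1)^k\big).$$
Thus $\kappa_k=2^k/c>0$.
\end{proof}

Let $h_1,\dots,h_n$ be the pull-backs to $E^n$ of a point from the factors. A linear form in some of the $h_i$ is \emph{positive} if all its coefficients are positive.

\begin{proposition}\label{prop:blocks}
Let $(P_c)$ be the polynomials of a finite family of blocks, and let $\ell_c$ be positive real linear forms in $h_1,\dots,h_{n-1}$. If the linear map
$$\Psi(d)=\int_{E^n}\prod_cP_c(\ell_c+d_ch_n)$$
covers $z$, then $z\in\cF_n$.
\end{proposition}

\begin{proof}
We may perturb the $\ell_c$ and multiply them by a common positive number. So we may assume that their coefficients are integers $\geq3$. Let $k_c$ be the dimensions of the blocks, and set
$$m=\sum_ck_c,\qquad Y=E^{n-1}\times\prod_cZ_{c,N},\qquad h=h_n.$$
Fix an integer $\rho>0$. In Lemma \ref{lem:linear}, take for each $c$ exactly $k_c$ copies of the very ample bundle $\rho(H_{c,N}+\ell_c)+\sum_{c'}H_{c',N}$, and give each copy the parameter $e\rho d_c$. This restricts $\Phi$ to a linear map $\Phi_{\rho,N}$ in the variables $d_c$. It suffices to show that some $\Phi_{\rho,N}$ covers $z$.

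Put $\widetilde H_c=NH_{c,N}$. Replacing every $h_i$ by $h_i/N$ in the integrand multiplies the integral by $N^{-n}$. It turns the arguments of $f$ and $F$ into $\widetilde L_c/N$, where
$$\widetilde L_c=e\rho(\widetilde H_c+\ell_c+d_ch_n)+e\sum_{c'}\widetilde H_{c'}.$$
We have $Nf(x/N)\to x$ and $NF(x/N)\to F_0x$ coefficientwise. By the definition of a block, all the quantities $\int\varphi(T_{Z_{c,N}})\widetilde H_c^j\big/\widetilde H_c^{k_c}$ converge. Hence positive multiples of $\Phi_{\rho,N}$ converge, as $N\to\infty$, to
$$\lim_{N\to\infty}\frac1{\prod_c\widetilde H_c^{k_c}}\int_{Y\times E}\varphi(T_Y)\prod_c\Big(\frac{\widetilde L_c}{e\rho}\Big)^{k_c}.$$
This is a polynomial in $1/\rho$ with constant term $\Psi(d)$. Since covering is an open condition, we conclude by choosing first $\rho$ and then $N$ large.
\end{proof}

\subsection{A surjectivity statement}

Let $Q=\R[h_1,\dots,h_{n-1}]/(h_1^2,\dots,h_{n-1}^2)$, graded by degree. Integration over $E^{n-1}$ is a perfect pairing between $Q_j$ and $Q_{n-1-j}$. Given $u=(u_1,\dots,u_n)$ with $u_k\in Q_k$, so that $u_n=0$, define
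$$\Psi_u:\bigoplus_{k=1}^nQ_{k-1}\to V_n,\qquad\Psi_u(w)=\int_{E^n}\exp\Big(\sum_kt_k(u_k+h_nw_k)\Big).$$
This map is linear in $w$.

\begin{lemma}\label{lem:surj}
There are $u$ and $w$, with $-u_1$ positive and $w_1=-1$, such that $\Psi_u$ is surjective and $\Psi_u(w)$ is a positive multiple of $\theta$.
\end{lemma}

\begin{proof}
Give $x_j$ the weight $j$. We first claim that, for general $u$ and each $k\in[2,n]$, evaluation at $u$ is injective on the polynomials of weight $n-k$ in $x_1,\dots,x_k$. This is a Zariski open condition, so one example for each $k$ suffices.

Choose distinct real numbers $\alpha_1,\dots,\alpha_{n-1}$. For $j\leq k$, put $z_j=\sum_i\alpha_i^{j-1}h_i$ and $u_j=z_j^j$. It is enough to show that no nonzero homogeneous form $\xi$ of degree $n-k$ in $k$ variables vanishes at $(z_1,\dots,z_k)$. For $|S|=n-k$, the coefficient of $\prod_{i\in S}h_i$ in $\xi(z)$ is the iterated derivative of $\xi$ along the vectors
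$$\beta_i=(1,\alpha_i,\dots,\alpha_i^{k-1}),\qquad i\in S.$$
So we need the products $\beta_S=\prod_{i\in S}\beta_i$ to span $\mathrm{Sym}^{n-k}\R^k$. This is a classical fact of interpolation theory \cite{CY}. Indeed, the coefficients of the polynomial $\prod_{i\notin S}(\alpha-\alpha_i)$ define a point of $(\R^k)^*$ at which $\beta_S$ is the only nonvanishing product. The $\beta_S$ are thus independent, and their number $\binom{n-1}{k-1}$ is the dimension of $\mathrm{Sym}^{n-k}\R^k$. This proves the claim.

Fix such a general $u$ with $-u_1$ positive. A linear form on $V_n$ can be written as $p(\partial/\partial t_1,\dots,\partial/\partial t_n)$, where $p$ has weight $n$. Its value on $\Psi_u(w)$ is
$$\int_{E^n}p(u+h_nw)=\sum_k\int_{E^{n-1}}w_k\,\frac{\partial p}{\partial x_k}(u).$$
Suppose that it vanishes whenever $w_1=0$. Then $(\partial p/\partial x_k)(u)=0$ for all $k\geq2$. If the last variable occurring in $p$ were $x_k$ with $k\geq2$, this would contradict the claim. So $p$ is a multiple of $x_1^n$. It follows that $\Psi_u$ maps $\{w_1=0\}$ onto the hyperplane of polynomials without the monomial $t_1^n$.

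For $w_1=-1$, the coefficient of $t_1^n$ in $\Psi_u(w)$ is $-\int u_1^{n-1}/(n-1)!$. It is nonzero and has the sign $(-1)^n$. Hence $\Psi_u$ is surjective, and we can choose $w_2,\dots,w_n$ so as to cancel all the other monomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $u$ and $w$ be as in Lemma \ref{lem:surj}. Replacing $(u_1,w_1)$ by $(Tu_1,Tw_1)$ with $T>0$ amounts to rescaling $t_1$. So it preserves both the surjectivity of $\Psi_u$ and the ray of $\Psi_u(w)$.

For a finite family of blocks with forms $\ell_c$ as in Proposition \ref{prop:blocks}, set
$$x_k(d)=\sum_c\kappa_{c,k}\,(\ell_c+d_ch_n)^k=x_k(0)+h_nw_k(d),\qquad1\leq k\leq n,$$
where $w_k(d)=k\sum_c\kappa_{c,k}\,d_c\,\ell_c^{k-1}$. We construct such a family, together with a vector $d^*$ with positive entries, in three steps. Each step uses Lemma \ref{lem:blocks} and the fact that a block of dimension $k$ does not contribute to $x_j$ for $j>k$.

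First, for each $k\in[1,n]$, take blocks of negative type and dimension $k$ for which the $\ell_c^{k-1}$ span $Q_{k-1}$. Set $d_c^*=1$ for these. By triangularity, the map $d\mapsto(w_k(d))_k$ is surjective. This remains true when more blocks are added.

Second, the $k$-th powers of the positive forms in $h_1,\dots,h_n$ span the degree $k$ part of $Q[h_n]/(h_n^2)$. So we can give $x_k(d^*)$ any value by adding blocks of dimension $k$ of both types. Doing this successively for $k=n,n-1,\dots,2$, we arrange that $x_k(d^*)=u_k+h_nw_k$ for all $k\geq2$.

Third, the form $-u_1+h_n$ is positive. So for large $T$, we can add one block of dimension one and negative type to obtain $x_1(d^*)=T(u_1-h_n)$.

By the choice of $u$ and $w$, the linear map
$$\Psi_\infty(d)=\int_{E^n}\exp\Big(\sum_kt_kx_k(d)\Big)$$
now covers $\theta$. Repeat every block $M$ times, with the same $\ell_c$ and the same parameter $d_c$. The map of Proposition \ref{prop:blocks} restricts to
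$$\Psi_M(d)=\int_{E^n}\exp\Big(M\sum_c\log P_c(\ell_c+d_ch_n)\Big).$$
The part of $\log P_c(x)$ which is linear in the $t_k$ is $\sum_k\kappa_{c,k}t_kx^k$. After the substitution $t_k\mapsto t_k/M$ for all $k$, the map $\Psi_M$ therefore tends to $\Psi_\infty$ as $M\to\infty$. This substitution is a linear automorphism of $V_n$ which preserves the ray of $\theta$. So $\Psi_M$ covers $\theta$ for large $M$, and Proposition \ref{prop:blocks} gives $\theta\in\cF_n$.
\end{proof}

\section{Examples and consequences}

\subsection{The Miyaoka--Yau boundary}

When $K_X$ is ample, Yau's inequality reads $K_X^n\leq(2+2/n)\,K_X^{n-2}c_2(X)$, with equality for ball quotients. By Hirzebruch proportionality, the class of a ball quotient is a positive multiple of $(-1)^n[\p^n]$.

\begin{corollary}\label{cor:ball}
Every open cone in $V_n$ containing $(-1)^n[\p^n]$ has a nonempty open subcone in which all but finitely many classes contain a negative manifold.
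\end{corollary}

\begin{proof}
By Kazhdan \cite{Ka}, the group $\mathrm{PU}(n,1)$ has torsion-free cocompact arithmetic lattices with positive first Betti number. By a theorem of Eyssidieux, see \cite[Theorem 24]{LP}, any such lattice has a subgroup of finite index for which the Albanese map of the ball quotient is an immersion. Hence $(-1)^n[\p^n]\in\cG_n$, and Theorem \ref{thm:A} applies.
\end{proof}

\subsection{Threefolds, and the number of realized classes}

\begin{example}
For $n=3$, the numbers $(c_1^3,c_1c_2,c_3)$ identify $\Omega_3$ with $2\Z\times24\Z\times2\Z$, see \cite{Hi1}, and $\theta=(-48,-24,-8)$. So there is $\varepsilon>0$ such that every triple in this lattice with
$$c_1c_2<-\frac1\varepsilon,\qquad\Big|\frac{c_1^3}{c_1c_2}-2\Big|<\varepsilon,\qquad\Big|\frac{c_3}{c_1c_2}-\frac13\Big|<\varepsilon$$
is realized by a threefold with ample cotangent bundle.
\end{example}

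\begin{corollary}
There are constants $C,C'>0$ such that, for large $v$, the number of classes in $\Omega_n$ containing a manifold with ample cotangent bundle and $K^n\leq v$ lies between $Cv^{p(n)}$ and $C'v^{p(n)}$.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{thm:B} by counting lattice points in a cone around $\theta$. For the upper bound, every Chern number of a nef cotangent bundle lies between $0$ and $K^n$, by \cite[Corollary 2.6]{DPS}.
\end{proof}

\subsection{Pontryagin numbers}

Ontaneda \cite{On} showed that every closed smooth manifold is cobordant to one of negative sectional curvature. Theorem \ref{thm:B} gives a K\"ahler counterpart, for bisectional curvature and modulo torsion.

\begin{corollary}\label{cor:pont}
Let $M$ be a closed oriented smooth manifold of dimension $4k>0$. There is a connected projective manifold of negative holomorphic bisectional curvature with the same Pontryagin numbers as $M$.
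\end{corollary}

\begin{proof}
Take $n=2k$. Complex cobordism surjects onto oriented cobordism modulo torsion \cite[Chapter IX]{St}, so some $z\in\Omega_n$ has the Pontryagin numbers of $M$. The Pontryagin numbers of $\theta$ vanish. By Theorem \ref{thm:B}, the class $z+N\theta$ contains a negative manifold for all large $N$.
\end{proof}

\end{document}
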